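# Exact total integrals of real and purely imaginary solutions to Painlevé II

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the regularized integral over the real line of every real solution and every purely imaginary solution of $u''=2u^3+xu-\alpha$, for all $\alpha$ for which such solutions exist. No condition is placed on the monodromy data, and no multiple of $2\pi i$ is left undetermined. In particular, the unknown integer in the formula of Baik, Buckingham, DiFranco and Its is zero. Real solutions may have infinitely many poles, and their integrals are principal values. We also show that the reality hypothesis cannot be removed: along a convergent family of complex solutions without real poles the corresponding integer is unbounded, and we find its rate of growth.

## 1. Introduction

This paper concerns integrals from $-\infty$ to $+\infty$ of solutions of

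$$u''=2u^3+xu-\alpha. \tag{1.1}$$

For $\alpha=0$, Baik, Buckingham, DiFranco and Its [1] computed these integrals for the real and purely imaginary solutions that are global, meaning free of real poles. Their only two-parameter family consists of the generic purely imaginary solutions. For that family their answer contains an unknown term $2\pi i m$, $m\in\mathbb Z$ [1, Theorem 3.2]. We prove three results.

- Theorem 2.1 evaluates the total integral of every real solution, with or without poles, for all real $\alpha$.
- Theorem 3.1 evaluates the total integral of every purely imaginary solution exactly, for all imaginary $\alpha$. At $\alpha=0$ it gives $m=0$.
- Theorem 4.1 shows that for complex global solutions the integer need not vanish, or even stay bounded on a bounded set of monodromy data.

Several special families with $\alpha\ne0$ have been treated since [1]. Kokocki [14] considered the Ablowitz–Segur solutions, Miller [15] the increasing tritronquée solutions, and Dai, Xu and Zhang [3] a family of real tronquée solutions.

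The closest work is that of Iorgov, Lisovyy, Tamarin and Zhuravlov [8]. For generic monodromy data they solve the connection problem for the tau function, and deduce one for $\exp(-\int u)$. The Gamma factors below should therefore be regarded as known for generic data. A formula for the exponential, however, does not determine the integer. Our contributions are the determination of this integer, its unboundedness in the complex case, and a direct treatment of all real solutions, singular and nongeneric ones included.

As in [1] and [14], we obtain $\exp\int u$ from the Flaschka–Newell Lax pair [5] at the origin of the spectral plane. Since $(u,\alpha)\mapsto(-u,-\alpha)$ preserves (1.1), we assume $\operatorname{Re}\alpha\le0$. Put

$$v=u',\quad p_\pm=x+2u^2\pm2v,\quad H=v^2-u^4-xu^2+2\alpha u,\quad E=x^2-4H=p_+p_--8\alpha u .$$

In the Lax pair of [6], take $\lambda=it$ and use the components $y_\pm=\psi_1\pm i\psi_2$. For $Y=(y_+,y_-)^T$ this gives

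$$\partial_tY=\begin{pmatrix}a&b\\c&-a\end{pmatrix}Y,\qquad \partial_xY=\begin{pmatrix}u&t\\t&-u\end{pmatrix}Y, \tag{1.2}$$

where $a=\alpha/t-4ut$, $b=p_+-4t^2$ and $c=p_--4t^2$. For $j\in\mathbb Z$ let $Y_j$ be the solution with

$$Y_j=\left[\begin{pmatrix}1\\(-1)^j\end{pmatrix}+O(t^{-1})\right]e^{-(-1)^j(4t^3/3-xt)},\qquad t\to\infty,\quad \Big|\arg t-\frac{j\pi}3\Big|<\frac\pi2 .$$

Then $\det(Y_{-1},Y_0)=2$ and $Y_{j+3}(t)=\sigma_3Y_j(e^{-i\pi}t)$, where $\sigma_1,\sigma_3$ denote Pauli matrices. The Stokes multipliers of [1, 6] are independent of $x$ and are given by

$$Y_0-Y_{-2}=is_1Y_{-1},\qquad Y_1-Y_{-1}=-is_2Y_0,\qquad Y_2-Y_0=is_3Y_1. \tag{1.3}$$

They satisfy

$$s_1-s_2+s_3+s_1s_2s_3=-2\sin\pi\alpha. \tag{1.4}$$

The *reflection* $(u,v,\alpha)\mapsto(-u,-v,-\alpha)$ replaces $Y_j$ by $(-1)^j\sigma_1Y_j$ and $s_j$ by $-s_j$.

The $t$-equation has a Frobenius solution $\phi=t^{-\alpha}[(0,1)^T+O(t)]$, and all its solutions are $O(t^\alpha)$ as $t\to0$. Define

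$$Q_j:=\frac{\det(Y_j,\phi)}{\Gamma(\frac12-\alpha)}=\frac1{\Gamma(\frac12-\alpha)}\lim_{t\to0}t^{-\alpha}(Y_j)_1 .$$

These are continuous functions of $(x,u,v,\alpha)$, and two consecutive $Q_j$ never vanish together. Along a solution of (1.1), the $x$-equation gives

$$\frac{dQ_j}{dx}=uQ_j. \tag{1.5}$$

Since $Q_{j+3}=e^{-i\pi\alpha}Q_j$, the relations (1.3) become (compare [4])

$$Q_0-e^{i\pi\alpha}Q_1=is_1Q_{-1},\quad Q_1-Q_{-1}=-is_2Q_0,\quad e^{-i\pi\alpha}Q_{-1}-Q_0=is_3Q_1. \tag{1.6}$$

Eliminating $Q_1$, we get

$$(1-s_1s_3)Q_{-1}=(e^{i\pi\alpha}+is_3)Q_0,\qquad (e^{-i\pi\alpha}-is_3)Q_{-1}=(1+s_2s_3)Q_0. \tag{1.7}$$

We need the following form of the injectivity of the monodromy map.

**Lemma 1.1.** *For fixed $\alpha$, a solution is determined by $s_1,s_2,s_3$ and the ratio $Q_{-1}:Q_0$. In particular it is determined by $(s_1,s_3)$ if $s_1s_3\neq1$, and by $(s_2,Q_1/Q_{-1})$ if $s_2Q_1Q_{-1}\ne0$.*

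*Proof.* Take two solutions with the same data and a point $x$ where both are finite. The matrix $M=(Y_j,Y_{j+1})(\tilde Y_j,\tilde Y_{j+1})^{-1}$ is independent of $j$, single-valued, meromorphic at $t=0$, and tends to $I$ at infinity. Moreover $M\tilde\phi$ is a multiple of $\phi$.

Suppose $M\sim M_0t^{-n}$ with $n\ge1$. Then (1.2) gives $-nM_0=\alpha[\sigma_3,M_0]$, so only the $(1,2)$ entry of $M_0$ is nonzero. This makes $M\tilde\phi$ of order $t^{-\alpha-n}$, a contradiction. Hence $M=I$. The last sentence of the lemma follows from (1.4), (1.6) and (1.7). ∎

We quote two standard facts about tronquée solutions ([6, Chapter 11], [7, 9, 12]):

$$s_2=0\ \Longrightarrow\ u,\,v=O(x^{-1})\quad(x\to+\infty), \tag{1.8}$$

$$s_1s_3=1\ \Longrightarrow\ u=\pm\sqrt{-x/2}+O(x^{-1}),\quad v=O(|x|^{-1/2})\quad(x\to-\infty). \tag{1.9}$$

Our main tool is the asymptotic behavior of $Q_j$ on whole regions of the space of data $(x,u,v,\alpha)$. Working on regions lets us follow a branch of $\log Q_j$ from one solution to another. Write

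$$\kappa=|x|^{1/2},\qquad U=u/\kappa,\qquad V=v/\kappa^2,\qquad \varepsilon=(\log\kappa)^{-3/2}.$$

In the next two lemmas $u$ and $v$ are complex numbers, $\alpha$ is bounded, powers are principal, and the estimates are uniform.

**Lemma 1.2.** *Let $\delta>0$ be small. Suppose that either*

*(i) $x\to-\infty$, $j=0$, and $(U,V)$ is within $\delta$ of $(0,0)$ or of $(1,0)$; or*

*(ii) $x\to+\infty$, $j=\pm1$, and $(U,V)$ is within $\delta$ of $(0,0)$.*

*Then, with implied constants independent of $\delta$,*

$$\sqrt\pi\,Q_j=(E/4)^{\alpha/2}\exp\{J+O(|U|+|V|)+o(1)\},\qquad J=O(|H|/\kappa). \tag{1.10}$$

*In case (i), $J=-\frac{\pi H}{2\kappa}(1+O(\delta))$, $J$ is real when $H$ is real, and*

$$1-s_1s_3=-\pi Q_0^2\,(E/4)^{-\alpha}\,\frac{\sqrt E}{p_+}\,(1+o(1)). \tag{1.11}$$

**Lemma 1.3.** *Suppose that either*

*(i) $x\to-\infty$, $j=0$, $k=\sqrt{-x/2}$; or*

*(ii) $\operatorname{Re}x\to+\infty$, $|\operatorname{Im}x|\le1$, $j=-1$, $k=i\sqrt{x/2}$.*

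*Assume $u=O(\kappa)$, $\operatorname{Re}(u/k)\ge0$ and $E=O(\kappa)$. Put*

$$\gamma=\frac1{u+k},\qquad \nu=\frac{E-4\gamma v}{16k},\qquad g=\frac{8k+\gamma p_+}{8k+\gamma p_-},\qquad N=\sqrt2\,g\,e^{-4k^3/3}(16k^3)^\nu .$$

*Then*

$$Q_j=N(4k)^{\alpha/2}\left[\frac1{\Gamma(\frac12+\nu-\frac\alpha2)}+O(\varepsilon)\right]. \tag{1.12}$$

*In case (ii) we also have*

$$is_2=e^{-2\pi i\nu}+O(\varepsilon), \tag{1.13}$$

*and, if $\alpha=0$ and $|p_+|\ge\kappa^{1/2}$,*

$$Q_1=\frac{ip_+e^{-i\pi\nu}}{2\sqrt k\,N}\left[\frac1{\Gamma(1-\nu)}+O(\varepsilon)\right]. \tag{1.14}$$

*Separately, a real solution satisfying (1.9) with the lower sign has $Q_0=0$ and, with $k$ as in (i),*

$$Q_{-1}\sim\sqrt2\,e^{4k^3/3}(2k)^{-\alpha}/\Gamma(\tfrac12-\alpha). \tag{1.15}$$

Sections 2, 3 and 4 treat the real, purely imaginary and complex solutions. Section 5 proves Lemmas 1.2 and 1.3 by the direct method of [10]. To place a given solution in one of the above regions we use topological arguments in the spirit of Kitaev [13]. The leading behavior of the solutions themselves is known from Kapaev's work [11].

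## 2. Purely real solutions

Let $\alpha\le0$ and let $u$ be real on the real axis. Then $Y_{-j}(t)=\overline{Y_j(\bar t)}$, so $Q_{-j}=\overline{Q_j}$, $s_3=\overline{s_1}$ and $s_2\in\mathbb R$.

Poles accumulate at $+\infty$ when $s_2\ne0$ and at $-\infty$ when $|s_1|>1$. In these cases the endpoints of integration must stay between the poles. We let $x_+\to+\infty$ *through the zeros of $u$ if $s_2\neq0$*, and $x_-\to-\infty$ *through the local minima of $u$ if $|s_1|>1$*. Otherwise the endpoints are unrestricted.

**Theorem 2.1 [Real solutions].** *For every real solution of (1.1) with $\alpha\le0$,*

$$\mathrm{p.v.}\!\int_{x_-}^{x_+}u\,dx=F_+(x_+)-F_-(x_-)+o(1),$$

*where $F_\pm$ are as follows. If $s_2=0$, then $F_+(x)=\alpha\log(x/2)$. If $s_2\ne0$ and $\sigma=\operatorname{sgn}s_2$, then*

$$F_+(x)=\frac\alpha4\log 8x-\frac{3\sigma}8\log\frac x2+\log\frac{\sqrt{2\pi}\,|s_2|^{1/4}}{\big|\Gamma\big(\frac12-\frac\sigma4-\frac\alpha2+\frac i{2\pi}\log|s_2|\big)\big|}. \tag{2.1}$$

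*If $|s_1|\ne1$, then*

$$F_-(x)=\alpha\log\frac{|x|}2+\log\frac{|e^{-i\pi\alpha}-is_1|}{\big|1-|s_1|^2\big|^{1/2}}. \tag{2.2}$$

*If $|s_1|=1$, so that $u\sim\pm\sqrt{-x/2}$, then*

$$F_-(x)=\mp\frac{\sqrt2}3|x|^{3/2}-\frac\alpha2\log|2x|+\log\frac{\sqrt{2\pi}\,\tau_\pm}{\Gamma(\frac12-\alpha)}. \tag{2.3}$$

*Here $\tau_-=1$, and $\tau_+=|Q_{-1}/Q_0|$ equals $|1+s_1s_2|/|2\cos\pi\alpha|$ whenever $\cos\pi\alpha\neq0$.*

When $\cos\pi\alpha=0$, the solutions with the upper sign are of Airy type. They all have the same Stokes multipliers, and $Q_{-1}/Q_0$ is the monodromy parameter that distinguishes them.

We shall use the following **scaling principle**. Let $u_n$ be solutions, let $|x_n|\to\infty$ with $x_n/|x_n|\to\pm1$, and suppose that $(U,V)$ converges at $x_n$. By continuous dependence, $f_n(\xi)=\kappa_n^{-1}u_n(x_n+\xi/\kappa_n)$ converges to a solution $f$ of $f''=2f^3\pm f$, locally uniformly in $\mathbb C$ away from the poles of $f$.

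At a pole $\xi_0$ of $f_n$ we have $f_n^2=(\xi-\xi_0)^{-2}+O(1)$, so $\frac1{2\pi i}\oint\xi f_n^2\,d\xi$ counts poles. Each pole of $f$ therefore attracts exactly one pole of $f_n$, with the same residue. By the argument principle it attracts no zero of $f_n$ or $f_n'$.

**Lemma 2.2.** *Let $u$ be a real solution.*

*(a) If $|s_1|<1$, then $U,V\to0$ as $x\to-\infty$. The same holds for every purely imaginary solution.*

*(b) If $|s_1|>1$, the local minima of $u$ accumulate at $-\infty$, and $U\to1$ along them.*

*(c) If $s_2\neq0$, the zeros of $u$ accumulate at $+\infty$, and $E=O(\kappa)$ along them.*

*Proof.* (a) Fix a large $-x$ and consider the disc of real data $U^2+V^2\le\delta^2$. On it Lemma 1.2 gives

$$1-s_1s_3=e^{2J+O(|U|+|V|)+o(1)},\qquad H=\kappa^4(V^2+U^2-U^4)+2\alpha\kappa U. \tag{2.4}$$

So $s_1\to0$ at the center and $|s_1|\to1$ on the boundary. The map $(u,v)\mapsto s_1$ is continuous, and it is injective by Lemma 1.1. Hence it is open on the interior. By connectedness its image contains any fixed disc $|s_1|\le\varrho<1$ once $-x$ is large.

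By Lemma 1.1, the given solution thus satisfies $U^2+V^2\le\delta^2$ for all large $-x$. Now (2.4) gives $H=O(\kappa)$, and so $U,V\to0$.

For imaginary data we have $s_3=-\overline{s_1}$, by conjugation and reflection. The same proof applies, with $|s_1|\to\infty$ on the boundary.

(b) Let $\mathcal C$ be the circle $|s_1|=\varrho>1$ through the given multiplier. Call $x<0$ *good* for a solution if $v=0$ and $|U-1|\le\delta$ there. At such a point

$$\log(|s_1|^2-1)=2J+O(1),\qquad H=\kappa^4U^2(1-U^2)+O(\kappa).$$

For each large $-x$, some $U$ therefore gives $s_1\in\mathcal C$, and any such $U$ is $1+o(1)$. The scaling limit is then $f=\sec\xi$. So within distance $20/\kappa$ of a good point all local minima are good and nondegenerate, and they occur with spacing $(2\pi+o(1))/\kappa$.

Let $I$ be a closed interval of length $10/\kappa$ far to the left. Let $\mathcal C_I$ consist of the points of $\mathcal C$ that come from a real solution with a good point in $I$. This set is nonempty, and it is closed by compactness.

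It is also open. Indeed, such a solution has a nondegenerate good point in the interior of $I$. That point persists under small changes of the initial data, and by invariance of domain these changes cover a neighborhood of $s_1$. Hence $\mathcal C_I=\mathcal C$ for every such $I$, which proves (b).

(c) For real data with $x>0$, $u=0$ and $E=x^2-4v^2=O(\kappa)$, put $\eta=-E/(16|k|)$. Lemma 1.3 gives

$$\nu=\tfrac14\operatorname{sgn}v+i\eta+O(\kappa^{-3}),\qquad s_2=-(\operatorname{sgn}v)\,e^{2\pi\eta}+O(\varepsilon). \tag{2.5}$$

Fix the given $s_2$, with sign $\sigma$. Call $x$ good if $u=0$, $\operatorname{sgn}v=-\sigma$ and $|\eta-\frac1{2\pi}\log|s_2||\le1$. By (2.5), every large $x$ is good for some solution with this $s_2$.

The scaling limit is $f=-\frac\sigma{\sqrt2}\tan\frac\xi{\sqrt2}$. Integrating $E'=2x+4u^2$ along a path around the poles shows that $E=O(\kappa)$ at the neighboring zeros. By (2.5) these zeros are good as well. The argument of (b) now applies, with coordinates $(s_2,Q_1/Q_{-1})\in\mathbb R\times S^1$ and with $\mathcal C=\{s_2\}\times S^1$. Note that $Q_{-1}\ne0$ for real data, since otherwise $Q_1=Q_2=0$. ∎

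*Proof of Theorem 2.1.* By (1.5) the principal value equals $\log|Q_{-1}(x_+)/Q_{-1}(x_-)|$. It suffices to show that $\log|\sqrt\pi\,Q_{-1}(x_\pm)|=F_\pm(x_\pm)+o(1)$.

If $s_2=0$, this follows from (1.8) and (1.10).

If $s_2\neq0$, then at the zeros of $u$ we have (2.5) and $g\to2^\sigma$. Since $16k^3=e^{-i\pi/2}2^{5/2}x^{3/2}$, formula (1.12) gives

$$|Q_{-1}|\sim\frac{2^{\sigma+1/2}\,(2^{5/2}x^{3/2})^{-\sigma/4}\,e^{\pi\eta/2}\,(8x)^{\alpha/4}}{|\Gamma(\frac12-\frac\sigma4-\frac\alpha2+i\eta)|},\qquad \eta\to\frac{\log|s_2|}{2\pi}.$$

This is (2.1).

If $|s_1|\ne1$, Lemma 2.2 shows that $\sqrt E\sim|p_+|\sim|x|$ at $x_-$. By (1.11),

$$\pi Q_0^2\sim\big|1-|s_1|^2\big|\,|x/2|^{2\alpha}.$$

The first relation in (1.7) now gives (2.2).

Finally let $|s_1|=1$. For the lower sign, (2.3) is (1.15). For the upper sign, (1.9) gives $g\to1$ and $\nu=-\alpha/2+O(\kappa^{-3})$, so

$$Q_0\sim\sqrt2\,e^{-4k^3/3}(2k)^{-\alpha}/\Gamma(\tfrac12-\alpha).$$

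This proves (2.3). Since $Q_0\ne0$, the relations (1.7) give $is_3=-e^{i\pi\alpha}$ and $2\cos(\pi\alpha)\,Q_{-1}=(1+s_2s_3)Q_0$, which evaluates $\tau_+$. ∎

**Remark.** For $\alpha=s_2=0$ and $|s_1|\neq1$ the total integral is $\frac12\log\left|\frac{1+is_1}{1-is_1}\right|$. So the Ablowitz–Segur formula of [1] extends to the singular solutions. Where the ranges overlap, Theorem 2.1 agrees with [3, Theorem 1.1], except that we find $\frac52$ for the coefficient printed as $\frac53$ in the arXiv version of that paper.

## 3. Purely imaginary solutions

Let $\alpha=i\beta$ with $\beta\in\mathbb R$, and let $u$ be purely imaginary. Such a solution is global, by Gronwall's inequality for $1+|u|^4+|v|^2$. Here $s_3=-\overline{s_1}$, and (1.4) becomes

$$is_2=-\frac{2(\operatorname{Im}s_1+\sinh\pi\beta)}{1+|s_1|^2}. \tag{3.1}$$

Below, $\operatorname{Arg}$ is the principal argument, and $\log\Gamma$ is the branch in the right half-plane that is real on the positive axis.

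**Theorem 3.1 [Purely imaginary solutions].** *Let $u$ be a purely imaginary solution of (1.1), and let $x_\pm\to\pm\infty$. If $s_2=0$, then*

$$\int_{x_-}^{x_+}u\,dx=i\beta\log\frac{x_+}{|x_-|}+i\arctan\frac{\operatorname{Re}s_1}{\cosh\pi\beta}+o(1). \tag{3.2}$$

*If $s_2\ne0$, put $\sigma=\operatorname{sgn}(is_2)$ and $\rho^2=-\frac1\pi\log|s_2|-\sigma\beta$. Then*

$$\begin{aligned}\int_{x_-}^{x_+}u\,dx={}&i\sigma\Big\{\frac{\sqrt2}3x_+^{3/2}-\frac{3\rho^2}4\log x_+-\frac{5\rho^2}4\log2+\operatorname{Arg}\big(e^{-\pi\sigma\beta}+i\sigma s_1\big)\\&\quad+\operatorname{Im}\log\Gamma\Big(\frac12+\frac{i\rho^2}2+i\sigma\beta\Big)\Big\}-i\beta\log\Big(|x_-|\sqrt{\frac{x_+}2}\Big)+o(1).\end{aligned} \tag{3.3}$$

*In particular, [1, Theorem 3.2] holds with $m=0$ when $\arg(1+i\sigma s_1)$ is the principal argument and $\arg\Gamma$ is read as $\operatorname{Im}\log\Gamma$.*

*Proof.* Consider the space of all imaginary data $(x,u,v,\alpha)\in\mathbb R\times(i\mathbb R)^3$, and put $G=e^{-\pi\beta}+is_1$. By (1.7),

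$$(1+|s_1|^2)\,Q_{-1}=\overline G\,Q_0. \tag{3.4}$$

Hence $Q_0$ never vanishes. The space is simply connected, so $Q_0$ has a continuous argument $\Theta$. We normalize $\Theta=0$ on the *base line* $u=v=\alpha=0$, where $s_1=0$ and $Q_j=\pi^{-1/2}$. By (1.5),

$$\int_{x_-}^{x_+}u\,dx=i\big(\Theta(x_+)-\Theta(x_-)\big). \tag{3.5}$$

Wherever $G\notin(-\infty,0]$, the function $\Theta_1:=\Theta-\operatorname{Arg}G$ is a continuous argument of $Q_{-1}$. This includes all data with $is_2\ge0$, for which (3.1) gives $\operatorname{Re}G\ge\cosh\pi\beta$.

In what follows $X$ is large, and $\beta$ ranges over a bounded interval containing $0$ and the given value.

*The left end.* The set $x\le-X$, $|U|^2+|V|^2\le\delta^2$ is connected and meets the base line. On it, by (1.10), $\Theta-\frac\beta2\log(E/4)$ differs from a multiple of $2\pi$ by $O(|U|+|V|)+o(1)$. For small $\delta$ the multiple is constant, hence zero. By Lemma 2.2(a),

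$$\Theta(x_-)=\beta\log(|x_-|/2)+o(1). \tag{3.6}$$

*The right end when $s_2=0$.* By (1.8) the solution enters a connected set of the form $x\ge X$, $|u|,|v|\le M/x$. On this set (1.10) gives $\sqrt\pi\,Q_{\pm1}\sim(x/2)^\alpha$. From (1.6) and (3.4), $G\neq0$ and

$$\frac{Q_1}{Q_{-1}}=\frac{2\cosh\pi\beta-G}{\overline G}.$$

This ratio is close to $1$, so $G$ is not a negative number. Thus $\Theta_1$ is continuous on the set, and comparison with the base line gives $\Theta_1=\beta\log(x/2)+o(1)$. For the given solution, $G=\cosh\pi\beta+i\operatorname{Re}s_1$ by (3.1). This proves (3.2).

*The right end when $s_2\ne0$.* By reflection we may assume $\sigma=1$. For fixed $x\ge X$ and $\beta$, let $\Delta_x$ be the set of imaginary $(u,v)$ with $\operatorname{Im}u>0$ and $|p_+|^2\le M|k|$, where $k=i\sqrt{x/2}$. It is a disc with coordinate $p_+=\overline{p_-}$. Lemma 1.3 applies on it, with $g\to1$ and

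$$\nu=-\frac i2\Big(\frac{|p_+|^2}{8|k|}+\beta\Big)+O(\kappa^{-3/2})\in i\mathbb R .$$

By (1.13), $is_2$ tends to $e^{-\pi\beta}$ at the center and to $e^{-\pi\beta-\pi M/8}$ on the boundary. For small $\epsilon>0$ the set $\{s_1:is_2\ge\epsilon\}$ is a disc, by (3.1). As in Lemma 2.2(a), it is covered by the image of $\Delta_x$ when $M$ and $x$ are large. So the given solution lies in $\Delta_x$ for all large $x$.

The union of the discs $\Delta_x$ over $x\ge X$ and $\beta$ is connected, and $is_2>0$ on it. By (1.12) there is a single integer $m$ such that, on the whole union,

$$\Theta_1=\frac43|k|^3+(\operatorname{Im}\nu)\log(16|k|^3)+\frac\beta2\log(4|k|)-\operatorname{Im}\log\Gamma\Big(\frac12+\nu-\frac\alpha2\Big)+2\pi m+o(1). \tag{3.7}$$

Along the solution, (1.13) gives $\nu=-\frac i2(\rho^2+\beta)+O(\varepsilon)$, and $\varepsilon\log\kappa\to0$. Equations (3.5)–(3.7) therefore yield (3.3) with the extra term $2\pi im$.

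*The integer.* Consider the path of data

$$x=2\ell^2,\qquad u=i\ell,\qquad v=\alpha=0,\qquad 0\le\ell<\infty .$$

It is not a solution of (1.1), but it joins the base line to the centers of the discs $\Delta_x$. On it $p_\pm=0$ and $\nu=0$, so (3.7) reads $\Theta_1=\frac43\ell^3+2\pi m+o(1)$.

For $t=-ir$ with $r\ge0$, the $t$-equation is the unitary evolution $\partial_rY=4ir(\ell\sigma_3-r\sigma_1)Y$. For $\ell>0$ put $\varrho=\sqrt{\ell^2+r^2}$ and $\vartheta=\frac12\arctan(r/\ell)$. Expand $Y_{-1}$ in eigenvectors:

$$\frac{Y_{-1}}{\sqrt2}=\chi_1e^{4i\varrho^3/3}\begin{pmatrix}\cos\vartheta\\-\sin\vartheta\end{pmatrix}+\chi_2e^{-4i\varrho^3/3}\begin{pmatrix}\sin\vartheta\\\cos\vartheta\end{pmatrix}.$$

Then $(\chi_1,\chi_2)\to(1,0)$ as $r\to\infty$, and

$$\chi_1'=-\vartheta'e^{-8i\varrho^3/3}\chi_2,\qquad \chi_2'=\vartheta'e^{8i\varrho^3/3}\chi_1 .$$

So $(\chi_1,\chi_2)$ moves on the unit sphere of $\mathbb C^2$ with speed $\vartheta'$, along a curve of length $\pi/4$. Hence $\operatorname{Re}\chi_1(0)\ge\cos(\pi/4)$, that is,

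$$\operatorname{Re}\big(\sqrt\pi\,Q_{-1}e^{-4i\ell^3/3}\big)\ge1\qquad\text{for all }\ell\ge0. \tag{3.8}$$

Write $Y_{-1}(0)=(y_+,y_-)^T$, so that $|y_+|^2+|y_-|^2=2$. Conjugation and reflection give $Y_1(0)=-(\overline{y_-},\overline{y_+})^T$. Since $\det(Y_{-1},Y_1)=-2is_2$, we obtain

$$is_2=|y_+|^2-1=\pi|Q_{-1}|^2-1\ge0 .$$

Therefore $\Theta_1$ is continuous on the entire path, and it vanishes at $\ell=0$. By (3.8), $|\Theta_1-\frac43\ell^3|<\pi/2$ for all $\ell$. Hence $m=0$. ∎

## 4. Complex solutions

It is natural to hope that the integer vanishes for every global solution, once the branches in the formula are suitably chosen. This is false already for $\alpha=0$.

**Theorem 4.1 [Complex global solutions].** *Let $\alpha=0$, and let $u$ be the solution with $s_1=s_2=-ie^{-2\pi i\nu_0}$ and $s_3=0$. For almost every $\nu_0\in\mathbb C$ near $\frac14$ with $\operatorname{Re}\nu_0<\frac14$, this solution is global, and there is an integer $m(\nu_0)$ such that, as $x\to+\infty$,*

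$$\begin{aligned}\int_{-\infty}^xu(y)\,dy={}&\frac{i\sqrt2}3x^{3/2}+\frac{3\nu_0}2\log x+\frac{5\nu_0}2\log2-\frac{i\pi\nu_0}2\\&+\frac12\log2\pi-\log\Gamma\Big(\frac12+\nu_0\Big)+2\pi i\,m(\nu_0)+o(1).\end{aligned} \tag{4.1}$$

*As $\nu_0\to\frac14$ through these values, $m(\nu_0)\to-\infty$ and*

$$(1-4\operatorname{Re}\nu_0)\log|m(\nu_0)|\to\log2 .$$

*Proof.* By the rotation symmetry [12, (2.16)], $u(x)=e^{-2\pi i/3}u_{\rm AS}(e^{-2\pi i/3}x)$. Here $u_{\rm AS}\sim-is_1\mathrm{Ai}$ is the Ablowitz–Segur solution with multipliers $(-s_1,0,s_1)$.

The poles of $u_{\rm AS}$ are the zeros of $\det(1+s_1^2K_x)$, where $K_x$ is the operator on $L^2(0,\infty)$ with the Airy kernel shifted by $x$ [2, 17]. This determinant is entire in $(x,s_1)$ and equals $1$ at $s_1=0$. So $x$ is nonconstant on each component of its zero set. It follows that $u$ has a real pole only for a null set of $s_1$. Also, the number of poles in a fixed disc stays bounded as $\nu_0\to\frac14$.

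The usual Volterra equation for $u_{\rm AS}$, taken along horizontal rays, is a contraction for large $x$ with $|\arg x|\le\pi/3$. It shows that $u_{\rm AS}$ and $u_{\rm AS}'$ equal $-is_1\mathrm{Ai}$ and $-is_1\mathrm{Ai}'$ up to factors $1+O(|x|^{-3/2})$, uniformly for bounded $s_1$. Thus $U,V,H/\kappa\to0$ as $x\to-\infty$. By (1.6) and (1.10),

$$Q_{-1}=Q_0\to\pi^{-1/2}\ \text{ uniformly in }\nu_0,\qquad Q_1/Q_{-1}=1-e^{-2\pi i\nu_0}. \tag{4.2}$$

Near $+\infty$ put $z=\frac{2\sqrt2}3x^{3/2}$, so that $16k^3=-6iz$. Let $\mathcal L$ be the curve on which $\operatorname{Im}z=2$ and $\operatorname{Re}z$ is large. Define

$$w=\frac{u-k}{u+k},\qquad w_0=-e^{-i\pi/4}\big(1-e^{-2\pi i\nu_0}\big)\frac{\Gamma(1-\nu_0)}{\Gamma(\frac12+\nu_0)}\,e^{iz}(6z)^{2\nu_0-1/2}.$$

On $\mathcal L$ we have $\kappa^{-1}\le|w_0|\le\frac13$. We claim that, on $\mathcal L$ and uniformly in $\nu_0$,

$$w=w_0(1+o(1)),\qquad \nu=\nu_0+o(1/\log\kappa),\qquad p_-=O(1). \tag{4.3}$$

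To see this, fix $x\in\mathcal L$ and prescribe $\nu$ and $w=w_0e^\xi$, with $|\nu-\nu_0|\le(\log\kappa)^{-5/4}$ and $|\xi|\le(\log\kappa)^{-1/8}$. This fixes $u$ and $\Sigma=p_++p_-=16k^2w/(1-w)^2$. The definition of $\nu$ becomes

$$p_-(\Sigma+2\gamma-p_-)=16k\nu+\gamma\Sigma ,$$

and we take the root $p_-=O(1)$. Then $g=(1-w)^{-1}+O(\kappa^{-2})$, and (1.12) and (1.14) give

$$\frac{Q_1}{Q_{-1}}=-e^{i\pi/4}\,w\,e^{-iz}(6z)^{1/2-2\nu}\frac{\Gamma(\frac12+\nu)}{\Gamma(1-\nu)}(1+O(\varepsilon)).$$

The conditions that $s_2$ and $Q_1/Q_{-1}$ take their given values now have the form

$$\nu-\nu_0=O(\varepsilon),\qquad \xi=O\big((\log\kappa)^{-1/4}\big),$$

with right-hand sides continuous in $(\nu,\xi)$. Brouwer's theorem provides a solution, and Lemma 1.1 identifies it with $u$. This proves (4.3).

By (1.12) and (4.3), on $\mathcal L$ we have

$$Q_{-1}=\frac{\sqrt2\,e^{iz/2}(-6iz)^{\nu_0}}{(1-w_0)\,\Gamma(\frac12+\nu_0)}(1+o(1)).$$

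The factor $1-w_0$ stays in the right half-plane and tends to $1$. Take a fixed contour that follows the negative axis, avoids the poles of the solution with $\nu_0=\frac14$, and ends along $\mathcal L$. By (4.2), the integral along this contour has the form (4.1), with an integer that stays bounded as $\nu_0\to\frac14$.

It remains to move the contour to the real axis. Since $p_-=2(u^2-k^2-v)$, the scaling principle and (4.3) give

$$\frac uk=\frac{1+w_0}{1-w_0}+o(1)\qquad(|\operatorname{Im}z|\le2,\ \operatorname{Re}z\to+\infty),$$

uniformly in $\nu_0$, away from the roots of $w_0=1$. Each root attracts exactly one pole of $u$, with residue $-1$. In the $z$-plane these poles have spacing $2\pi+o(1)$ and height

$$\operatorname{Im}z=\tfrac12\big[\log2-(1-4\operatorname{Re}\nu_0)\log|z|\big]+o(1)\qquad(\nu_0\to\tfrac14,\ \operatorname{Re}z\to\infty).$$

The number $n$ of poles between the real axis and $\mathcal L$ is therefore finite, and $(1-4\operatorname{Re}\nu_0)\log n\to\log2$.

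For fixed $\nu_0$ we have $w_0\to0$, so the segment joining the two contours on the far right contributes $\int k\,dx+o(1)$. The residue theorem now gives (4.1) with $m(\nu_0)=-n+O(1)$. ∎

We do not obtain the integer for an arbitrary complex solution. Theorem 4.1 shows that it cannot be absorbed into a locally bounded choice of branches.

## 5. Direct computation of the asymptotics of $Q_j$

Throughout this section $t$ lies on the ray $\arg t=j\pi/3$ unless stated otherwise, $r=|t|$, and a prime means $\partial_t$. In the setting of Lemma 1.3 we also allow $j=1$ with $k=-i\sqrt{x/2}$. The approximations to $Y_j$ hold for all bounded complex $\alpha$.

Let

$$\mu^2=a^2+bc=16t^4-8xt^2+E+\alpha^2/t^2 .$$

In the settings of Lemmas 1.2 and 1.3 put, respectively,

$$\Lambda=\kappa^2+r^2,\qquad \mu_0=(-1)^j(4t^2-x);$$

$$\Lambda=r(\kappa+r),\qquad \mu_0=4tR,\qquad R=k\sqrt{1+t^2/k^2}.$$

In the second setting $\operatorname{Re}(R/k)\ge1$, $|R+u|\asymp\kappa+r$, $p_+p_-=O(\kappa)$ and $p_\pm=O(\kappa^2)$.

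Where $r\Lambda$ is large, take the root $\mu$ close to $\mu_0$. With $\hat c=|p_-|+r^2$, the hypotheses give, in both settings,

$$\operatorname{Re}(e^{ij\pi/3}\mu)\asymp|\mu-a|\asymp\Lambda,\qquad \partial_t^n\mu,\ \partial_t^na=O(\Lambda r^{-n}),\qquad b\,\hat c=O(\Lambda^2). \tag{5.1}$$

For $(U,V)$ near $(1,0)$ this uses $\mu-a=(2t+\kappa)^2+O(\delta\Lambda+1/r)$.

**Lemma 5.1.** *Where $r\Lambda$ is large, the components of $Y_j$ satisfy*

$$\frac{y_-}{y_+}=-\frac c{\mu-a}+O\Big(\frac{\hat c}{r\Lambda^2}\Big),\qquad \frac{y_+'}{y_+}=-\mu+\omega+O\Big(\frac1{r^2\Lambda}\Big),\qquad \omega=\frac{16vt+a\mu'-a'\mu}{2\mu(\mu-a)}.$$

*Proof.* The ratio $\varrho=y_-/y_+$ solves $\varrho'=c-2a\varrho-b\varrho^2$. The right side vanishes at $f=-c/(\mu-a)$, and $a+bf=-\mu$. Put $f_1=f'/(2\mu)$ and $\varrho=f+f_1+h$. The Riccati equation holds if

$$h(t)=\int_t^\infty e^{-2\int_t^s\mu}\big[f_1'+b(f_1+h)^2\big](s)\,ds .$$

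By (5.1), $f_1=O(\hat c/(r\Lambda^2))$, while $f_1'$ and $bf_1^2$ are $O(\hat c/(r^2\Lambda^2))$. The weight $\hat c/(r^2\Lambda^3)$ is decreasing. Hence the integral operator preserves a ball in the corresponding weighted supremum norm, and its Lipschitz constant there is $O(1/(r\Lambda))$.

So there is a solution $h=O(\hat c/(r^2\Lambda^3))$, and

$$y_+'/y_+=a+b\varrho=-\mu+bf_1+O\big(1/(r^2\Lambda)\big).$$

The resulting vector decays along the ray, so it is a multiple of $Y_j$. Finally $bf_1=\omega$, because $\mu\mu'-aa'=-4t(b+c)$ and $b-c=4v$. ∎

Near the origin we use the following **matching argument**. Let $T=(\log\kappa)^{3/4}$, so that $T^{-2}=\varepsilon$. In each setting a change of variables will give $\partial_\zeta Z=(A_0+O(\kappa^{-2}))Z$ on $|\zeta|\le T$, with a holomorphic error. The model matrix is

$$A_0=\begin{pmatrix}\alpha/\zeta&1\\1&-\alpha/\zeta\end{pmatrix}\quad\text{or}\quad A_0=\begin{pmatrix}\alpha/\zeta-\zeta&B\\C&\zeta-\alpha/\zeta\end{pmatrix}, \tag{5.2}$$

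with $B,C$ bounded. Let $W$ be the model solution that decays along the ray. At the point of the ray with $|\zeta|=T$, expand $Z$ in $W$ and a growing model solution. Suppose that the coefficient of $W$ is $N(1+O(\epsilon))$, with $\epsilon\ge T^{-2}$, and that the other term is $O(|Z|)$. Then

$$Z=N\big(W+O(\epsilon)\big)\quad\text{for }|\zeta|=1\text{ and bounded }\arg\zeta. \tag{5.3}$$

Indeed, remove the factor $e^{-\zeta}$ or $e^{-\zeta^2/2}$ from $Z$. The unbounded part of the matrix then causes only decay in the inward direction. So inward propagation over $1\le|\zeta|\le T$ has norm at most $e^{O(T)}=\kappa^{o(1)}$, and the error in the equation contributes $O(N/\kappa)$. The growing solution contributes $N$ times a quantity exponentially small in $T$.

If $\operatorname{Re}\alpha\le0$, the Frobenius solutions with exponent $-\alpha$ of the two systems differ by $O(\kappa^{-2})$ on $|\zeta|=1$. Taking Wronskians with them gives

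$$\lim_{\zeta\to0}\zeta^{-\alpha}Z_1=N\Big(\lim_{\zeta\to0}\zeta^{-\alpha}W_1+O(\epsilon)\Big). \tag{5.4}$$

The special-function formulas used below are in [16, Chapters 10 and 13].

*Proof of Lemma 1.2.* Here $H/x^2=O(\delta)$. Put

$$\tilde\mu=\mu_0\sqrt{1-4H/\mu_0^2},\qquad J=\int_0^\infty(\tilde\mu-\mu_0)\,dt .$$

The stated properties of $J$ follow by expanding the square root, using $\int_0^\infty(4t^2+\kappa^2)^{-1}dt=\pi/(4\kappa)$ in case (i). We have

$$\mu=\tilde\mu+O\Big(\frac1{r^2\Lambda}\Big),\qquad \omega=O\Big(\frac{|v|r}{\Lambda^2}+\frac{|u|}\Lambda+\frac1{r^2\Lambda}\Big).$$

The variables $\zeta=\sqrt E\,t$ and $Z=(y_+,\,p_+y_-/\sqrt E)^T$ lead to the first model in (5.2). At $|\zeta|=T$, Lemma 5.1 gives

$$Z=Ne^{-\zeta}\big[(1,-1)^T+O(1/T)\big],\qquad N=e^{J+O(|U|+|V|)+o(1)}.$$

The decaying model solution is

$$W=\sqrt{2\zeta/\pi}\,\big(K_{\alpha-1/2}(\zeta),\,-K_{\alpha+1/2}(\zeta)\big)^T\sim e^{-\zeta}(1,-1)^T,\qquad |\arg\zeta|<3\pi/2 .$$

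Since $\zeta^{-\alpha}W_1\to2^{-\alpha}\Gamma(\frac12-\alpha)/\sqrt\pi$, equation (5.4) gives $\sqrt\pi\,Q_j\sim N(E/4)^{\alpha/2}$. This is (1.10).

In case (i), the relations (1.3) and (5.3) give

$$-2(1-s_1s_3)=\det(Y_0,Y_{-3})=\det\big(Y_0(t),\sigma_3Y_0(e^{i\pi}t)\big)\sim2N^2\sqrt E/p_+ ,$$

which is (1.11). ∎

*Proof of Lemma 1.3.* Now

$$\mu=4tR+\frac E{8tR}+O\Big(\frac1{r^2\Lambda}\Big),\qquad \omega=\frac v{2tR(R+u)}-\frac{ut}{2R^2(R+u)}+O\Big(\frac1{r^2\Lambda}\Big).$$

Integrate the second formula of Lemma 5.1 from infinity, using $t\,dt=R\,dR$. The result is

$$y_+=e^{-4R^3/3}\Big(\frac{R-k}{R+k}\Big)^{-\nu}\sqrt{\frac{R+u}R}\;\exp\Big\{\frac{\gamma v}2\int_R^\infty\frac{ds}{(s+k)(s+u)}+O\Big(\frac1{r\Lambda}\Big)\Big\}.$$

Put $\zeta=2\sqrt k\,t$, $e_\pm=\gamma p_\pm/(8k)$, and $q=(u+k)/(2k)=1+e_++e_-$. At $|\zeta|=T$ the last formula becomes

$$y_+=\sqrt2\,e^{-4k^3/3}(16k^3)^\nu\zeta^{-2\nu}e^{-\zeta^2/2}\exp\Big\{\frac{e_+\log q}{q-1}+O(\varepsilon)\Big\}. \tag{5.5}$$

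We have $\operatorname{Re}q\ge\frac12$ and $e_+e_-=O(\kappa^{-3})$, so one of $e_\pm$ is $O(\kappa^{-3/2})$. In either case $1+e_\pm$ are bounded away from zero, the last factor in (5.5) is $(1+e_+)(1+O(\varepsilon))$, and $q=(1+e_+)(1+e_-)+O(\kappa^{-3})$.

Next substitute

$$Y=\frac1{\sqrt{1+\gamma^2t^2}}\begin{pmatrix}1&-\gamma t\\\gamma t&1\end{pmatrix}\begin{pmatrix}1&0\\0&d\end{pmatrix}Z,\qquad d=\frac{\kappa^{1/2}+|p_-|}{\kappa^{1/2}+|p_+|}.$$

The rotation replaces $a$ by

$$\frac\alpha t-4kt-\frac{2\alpha\gamma^2t+4\gamma t^3}{1+\gamma^2t^2},$$

and it replaces $b$ and $c$ by

$$p_\pm+\frac{(\pm1-2\alpha)\gamma+4\gamma^2t^4}{1+\gamma^2t^2}.$$

Since $d^{\pm1}=O(\kappa^{3/2})$, we obtain the second model in (5.2). With $\hat p_\pm=p_\pm+(\pm1-2\alpha)\gamma$, its coefficients are

$$B=\frac{d\,\hat p_+}{2\sqrt k},\qquad C=\frac{\hat p_-}{2d\sqrt k},\qquad A:=\frac{BC}4=\nu+\frac\alpha2+O(\kappa^{-3}).$$

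In terms of Tricomi's function $\psi$, the decaying solution is

$$W=\zeta^\alpha e^{-\zeta^2/2}\begin{pmatrix}\psi(A,\alpha+\frac12;\zeta^2)\\-\frac C2\,\zeta\,\psi(A+1,\alpha+\frac32;\zeta^2)\end{pmatrix}=\zeta^{\alpha-2A}e^{-\zeta^2/2}\begin{pmatrix}1+O(\zeta^{-2})\\O(\zeta^{-1})\end{pmatrix}.$$

There is also a growing solution with direction $(O(\zeta^{-1}),1)^T$.

At $|\zeta|=T$, the first formula of Lemma 5.1 gives

$$\frac{y_-}{y_+}=\gamma t-\frac{\gamma p_-}{4t}+O\Big(\frac{\varepsilon\,\hat c}{\kappa r}\Big).$$

Hence $Z_1=y_+q^{-1}(1+e_+)(1+O(\varepsilon))$ and $Z_2/Z_1=O(1/T)$. Since $g=(1+e_+)/(1+e_-)$, equation (5.5) shows that the coefficient of $W$ is $N(1+O(\varepsilon))$. Thus (5.3) and (5.4) hold with $\epsilon=\varepsilon$. Formula (1.12) now follows from

$$\psi(A,\alpha+\tfrac12;0)=\frac{\Gamma(\frac12-\alpha)}{\Gamma(A+\frac12-\alpha)}.$$

In case (ii), apply (5.3) also on the ray $j=1$ to the reflected data, whose quantities we mark with a star. Then

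$$k^*=-k,\quad \gamma^*=-\gamma,\quad \nu^*=-\nu,\quad g^*=1/g,\quad d^*=1/d,\quad \zeta^*=e^{-i\pi/2}\zeta,\quad C^*=iB .$$

In particular $NN^*=2e^{-i\pi\nu}$. In the unstarred variables $Z$, the solution $Y_1=-\sigma_1Y_1^*$ becomes

$$-d^{-1}N^*\big(\sigma_1W^*(\zeta^*)+O(\varepsilon)\big).$$

Both $W$ and $\sigma_1W^*$ solve the same model. Their Wronskian, computed as $\zeta\to\infty$ with $\arg\zeta=\pi/4$, is $e^{-i\pi(A-\alpha/2)}$. Therefore

$$-2is_2=\det(Y_{-1},Y_1)=-2e^{-2\pi i\nu}+O(\varepsilon),$$

which is (1.13).

If $\alpha=0$, the origin is a regular point and

$$\sqrt\pi\,Q_1=-d^{-1}N^*\big(W_2^*(0)+O(\varepsilon)\big),\qquad W_2^*(0)=-\frac{iB\sqrt\pi}{2\,\Gamma(1-A)}.$$

When $|p_+|\ge\kappa^{1/2}$ we have $|B|\asymp1$, and (1.14) follows.

Finally, let a real solution satisfy (1.9) with the lower sign, and apply case (i) to the reflected data. Here $B^*,C^*\to0$, $d^*,g^*\to1$ and $\nu^*=\alpha/2+O(\kappa^{-3})$. On $|\zeta|=1$, both $Y_0/N^*$ and $(4k)^{-\alpha/2}\phi$ tend to $(0,\zeta^{-\alpha}e^{-\zeta^2/2})^T$. In particular $Q_0\to0$ as $x\to-\infty$.

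But $u<0$ for large $-x$, so by (1.5) $|Q_0|$ cannot decrease as $x\to-\infty$. Hence $Q_0=0$, and

$$Y_0=\sqrt2\,e^{-4k^3/3}(2k)^\alpha(1+o(1))\,\phi .$$

Since $\det(Y_{-1},Y_0)=2$, this gives (1.15). ∎

## References

[1] Baik J, Buckingham R, DiFranco J and Its A 2009 Total integrals of global solutions to Painlevé II *Nonlinearity* **22**; arXiv:0810.2586

[2] Bertola M 2012 On the location of poles for the Ablowitz–Segur family of solutions to the second Painlevé equation *Nonlinearity* **25**; arXiv:1203.2988

[3] Dai D, Xu S-X and Zhang L 2020 On integrals of the tronquée solutions and the associated Hamiltonians for the Painlevé II equation *J. Differential Equations* **269**; arXiv:1908.01532

[4] Dorey P and Tateo R 1999 On the relation between Stokes multipliers and the T-Q systems of conformal field theory *Nucl. Phys. B* **563**

[5] Flaschka H and Newell A 1980 Monodromy- and spectrum-preserving deformations I *Comm. Math. Phys.* **76** 65–116

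[6] Fokas A, Its A, Kapaev A and Novokshenov V 2006 *Painlevé Transcendents: The Riemann–Hilbert Approach* (Providence: American Mathematical Society)

[7] Hu W 2019 Singular asymptotics for solutions of the inhomogeneous Painlevé II equation *Nonlinearity* **32**; arXiv:1908.05950

[8] Iorgov N, Lisovyy O, Tamarin N and Zhuravlov Yu 2026 Painlevé II connection problem revisited, arXiv:2610.28227

[9] Its A and Kapaev A 2003 Quasi-linear Stokes phenomenon for the second Painlevé transcendent *Nonlinearity* **16**; arXiv:nlin/0108010

[10] Its A and Novokshenov V 1986 *The Isomonodromic Deformation Method in the Theory of Painlevé Equations* (Berlin: Springer)

[11] Kapaev A 1992 Global asymptotics of the second Painlevé transcendent *Phys. Lett. A* **167** 356–362

[12] Kapaev A 2004 Quasi-linear Stokes phenomenon for the Hastings–McLeod solution of the second Painlevé equation, arXiv:nlin/0411009

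[13] Kitaev A 1991 Justification of asymptotic formulas obtained by the method of isomonodromic deformations *J. Soviet Math.* **57**

[14] Kokocki P 2020 Total integrals of Ablowitz–Segur solutions for the inhomogeneous Painlevé II equation *Stud. Appl. Math.* **144**; arXiv:1808.09039

[15] Miller P 2018 On the increasing tritronquée solutions of the Painlevé-II equation *SIGMA* **14**; arXiv:1804.03173

[16] Olver F, Lozier D, Boisvert R and Clark C (eds) 2010 *NIST Handbook of Mathematical Functions* (Cambridge: Cambridge University Press)

[17] Tracy C and Widom H 1994 Level-spacing distributions and the Airy kernel *Comm. Math. Phys.* **159** 151–174
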